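\documentclass[10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\rmd}{\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A coupling proof of the dimension-free divergence comparisons\\ for Gaussian location mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lee and Ma \cite{lee2026}: for Gaussian location mixtures whose means lie in a ball of radius $M$, the Kullback--Leibler (KL) and $\chi^2$-divergences are at most a constant times the squared Hellinger distance, uniformly in the dimension. We recover their constant $2M^2+4$ for the symmetrized KL-divergence, and lower their $\chi^2$ constant from $18e^{4M^2}-2$ to $8e^{4M^2}+2$. The proof uses no interpolation and no differential inequality. The $\chi^2$ bound follows by giving the two mixtures the same noise, and the KL bound takes one integration by parts against a bounded function.
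\end{abstract}

\section{Introduction}
\label{sec:introduction}

This note gives an elementary proof that the squared Hellinger distance between two Gaussian location mixtures controls their KL and $\chi^2$-divergences in every dimension. Write $\bbB_2^d(M)$ for the closed Euclidean ball of radius $M$ about the origin of $\bbR^d$. For a probability measure $\pi$ on this ball, let $\bbP_\pi := \pi * \calN(0,I_d)$ be the corresponding mixture. For distributions $P$ and $Q$ with positive densities $p$ and $q$, our conventions are
\[
    \KL(P\|Q) := \int p\log\frac{p}{q}, \qquad
    \chi^2(P\|Q) := \int\frac{(p-q)^2}{q}, \qquad
    \sfH^2(P,Q) := \int\left(\sqrt p-\sqrt q\right)^2 .
\]

\begin{thm}
\label{thm:main}
Let $d\geq1$ and $M\geq0$, and let $\pi$ and $\eta$ be probability measures on $\bbB_2^d(M)$. Then
\begin{align}
    \KL(\bbP_\pi\|\bbP_\eta)+\KL(\bbP_\eta\|\bbP_\pi)
    &\leq \left(2M^2+4\right)\sfH^2(\bbP_\pi,\bbP_\eta),
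    \label{eqn:KL}\\
    \max\left\{\chi^2(\bbP_\pi\|\bbP_\eta),\,\chi^2(\bbP_\eta\|\bbP_\pi)\right\}
    &\leq \bigl(8e^{4M^2}+2\bigr)\,\sfH^2(\bbP_\pi,\bbP_\eta).
    \label{eqn:chi}
\end{align}
\end{thm}

\noindent Lee and Ma \cite[Theorem 1]{lee2026} proved \eqref{eqn:KL} as stated, and \eqref{eqn:chi} with the constant $18e^{4M^2}-2$. That constant exceeds $8e^{4M^2}+2$ for every $M$, so Theorem \ref{thm:main} contains their result.

\begin{rmk}[Size of the constants]
As computed in \cite[Remark 1]{lee2026}, the pair $\calN(M,1)$, $\calN(-M,1)$ with $M>0$ forces the constants in \eqref{eqn:KL} and \eqref{eqn:chi} to be at least
\[
    \frac{2M^2}{1-e^{-M^2/2}}
    \qquad\text{and}\qquad
    \frac{e^{4M^2}-1}{2\left(1-e^{-M^2/2}\right)},
\]
respectively. Thus the constant in \eqref{eqn:KL} is within $4$ of the best possible. For \eqref{eqn:chi}, the limiting ratio of the upper and lower bounds as $M\to\infty$ drops from $36$ to $16$.
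\end{rmk}

The problem goes back to Jia, Polyanskiy and Wu \cite{jia2023}, who proved such comparisons with constants depending on $d$ and asked whether this dependence can be removed. For mixtures of $k$ components, Doss, Wu, Yang and Zhou \cite{doss2023} had obtained a KL comparison whose constant depends on $k$ instead. Lee and Ma settled the question by dilating both mixing distributions by a factor $t\in[0,1]$. They derive a de Bruijn-type formula for the $t$-derivative of each of the three divergences, and then integrate two differential inequalities. This route also requires growth estimates, in order to differentiate the divergences and to integrate by parts against powers of the likelihood ratio. We keep one ingredient of their argument, the bound $2M$ on the gradient of the log-likelihood ratio, and apply it to the two given mixtures only. The three derivative formulas, the differential inequalities and the accompanying estimates are then not needed.

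Our tools are standard. Polyanskiy and Wu \cite{polyanskiy2016} combined a bound on the score with a coupling to control entropy and KL-divergence by Wasserstein distances. Reducing a Hellinger comparison to the upper tail of the likelihood ratio is a familiar step \cite{wong1995,jia2023}, and Kaji \cite{kaji2026} shows that tail conditions of this kind are necessary and sufficient. The way we estimate that tail, and the way we choose a test function, come from Stein's method; see Section \ref{sec:stein}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

When the two mixtures are generated with the same Gaussian noise, the two samples lie within distance $2M$ of each other. Since the log-likelihood ratio is $2M$-Lipschitz, its values at the two samples differ by at most $4M^2$. This fact alone gives \eqref{eqn:chi}. For \eqref{eqn:KL}, we insert the same two bounds into a Gaussian integration by parts.

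\subsection{Coupling the two Gaussian location mixtures}
\label{subsec:coupling}

Let $\Theta\sim\pi$, $\Xi\sim\eta$ and $Z\sim\calN(0,I_d)$ be independent, and set
\[
    X := \Theta+Z, \qquad Y := \Xi+Z, \qquad W := X-Y = \Theta-\Xi .
\]
If $\phi$ denotes the density of $Z$, then $X\sim\bbP_\pi$ and $Y\sim\bbP_\eta$ have the positive densities $p(x)=\bbE[\phi(x-\Theta)]$ and $q(x)=\bbE[\phi(x-\Xi)]$. Put $\rho:=p/q$ and $\ell:=\log\rho$.

The gradient $\nabla\phi(z)=-z\phi(z)$ is bounded and continuous, so we may differentiate under these expectations. Hence $\ell\in\calC^1(\bbR^d)$ and, as in Tweedie's formula \cite{efron2011},
\[
    \nabla\ell(x)
    =\frac{\bbE[\Theta\,\phi(x-\Theta)]}{\bbE[\phi(x-\Theta)]}
    -\frac{\bbE[\Xi\,\phi(x-\Xi)]}{\bbE[\phi(x-\Xi)]}.
\]
Each fraction is an average of points of $\bbB_2^d(M)$, and so lies in this ball. Therefore
\begin{equation}
    \label{eqn:two_bounds}
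    \|W\|_2\leq 2M
    \qquad\text{and}\qquad
    \|\nabla\ell(x)\|_2\leq 2M \quad\text{for all } x\in\bbR^d .
\end{equation}
In particular, $\ell$ grows at most linearly, so it is integrable against both $p$ and $q$.

\paragraph{An inequality for the log-likelihood ratio.}
The next lemma is used only for \eqref{eqn:KL}. Its short proof, in Appendix \ref{sec:proof_lemma}, combines \eqref{eqn:two_bounds} with the inequality $u\leq e^u-1$ and one integration by parts.

\begin{lemma}
\label{lemma:stein}
Let $L:=\ell(X)$. If $\psi\in\calC^1(\bbR)$ and both $\psi$ and $\psi'$ are bounded and non-negative, then
\begin{equation}
    \label{eqn:stein}
    \bbE[L\,\psi(L)]\leq 2M^2\,\bbE\left[\psi(L)+2\psi'(L)\right].
\end{equation}
\end{lemma}

\subsection{Proof of the KL bound}
\label{subsec:KL}

We choose $\psi$ so that the right-hand side of \eqref{eqn:stein} becomes a Hellinger integral. Let $\psi(s):=0$ for $s\leq0$, and
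\[
    \psi(s):=1-e^{-s}-se^{-s/2} \qquad\text{for } s>0 .
\]
For $s>0$ we have
\begin{equation}
    \label{eqn:psi}
    \psi'(s)=e^{-s/2}\left(e^{-s/2}-1+\frac s2\right)\geq0,
    \qquad
    \psi(s)+2\psi'(s)=\bigl(1-e^{-s/2}\bigr)^2\leq1 .
\end{equation}
Since $\psi(0+)=\psi'(0+)=0$, it follows that $\psi\in\calC^1(\bbR)$ and that $\psi$ and $\psi'$ take values in $[0,1]$. Using $pe^{-\ell}=q$ and $pe^{-\ell/2}=\sqrt{pq}$, we can write \eqref{eqn:stein} as
\begin{equation}
    \label{eqn:half}
    \int_{\{p>q\}}\left\{(p-q)\,\ell-\sqrt{pq}\,\ell^2\right\}
    \leq 2M^2\int_{\{p>q\}}\left(\sqrt p-\sqrt q\right)^2 .
\end{equation}
Moreover, $|u|\leq|\sinh u|$ gives $\sqrt{pq}\,\ell^2\leq16\sqrt{pq}\,\sinh^2(\ell/4)=4(\sqrt p-\sqrt q)^2$. Hence
\[
    \int_{\{p>q\}}(p-q)\log\frac pq
    \leq\left(2M^2+4\right)\int_{\{p>q\}}\left(\sqrt p-\sqrt q\right)^2 .
\]
Both integrands are symmetric in $p$ and $q$, so swapping $\pi$ and $\eta$ gives the same inequality on $\{p<q\}$. The sum of the two inequalities is \eqref{eqn:KL}.

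\subsection{Proof of the chi-squared bound}
\label{subsec:chi}

Let $\kappa:=e^{4M^2}$. By \eqref{eqn:two_bounds} we have $\ell(X)-\ell(Y)\leq4M^2$, that is,
\begin{equation}
    \label{eqn:ratio}
    \rho(X)\leq\kappa\,\rho(Y).
\end{equation}
Put $h(r):=(\sqrt r-1)^2$, so that $\sfH^2(\bbP_\pi,\bbP_\eta)=\bbE[h(\rho(Y))]$, and write $u_+:=\max\{u,0\}$. For every $r\geq0$,
\begin{equation}
    \label{eqn:scalar}
    (r-1)^2\leq(4\kappa+2)\,h(r)+2r\,(r-2\kappa)_+
    \qquad\text{and}\qquad
    (r-2)_+\leq2h(r).
\end{equation}
For the first inequality, start from $(r-1)^2=(\sqrt r+1)^2h(r)\leq(2r+2)h(r)$. Then use $r\leq2\kappa+(r-2\kappa)_+$, together with $h(r)\leq r$ for $r\geq1$. The second holds because $h\geq0$ and $2h(r)-(r-2)=(\sqrt r-2)^2$.

Now take $r=\rho$ in the first inequality and integrate against $q$. Since $q\rho=p$ is the density of $X$,
\begin{align*}
    \chi^2(\bbP_\pi\|\bbP_\eta)
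    &\leq(4\kappa+2)\,\sfH^2(\bbP_\pi,\bbP_\eta)+2\,\bbE\left[(\rho(X)-2\kappa)_+\right]\\
    &\stackrel{\textnormal{(a)}}{\leq}(4\kappa+2)\,\sfH^2(\bbP_\pi,\bbP_\eta)+2\kappa\,\bbE\left[(\rho(Y)-2)_+\right]\\
    &\stackrel{\textnormal{(b)}}{\leq}(8\kappa+2)\,\sfH^2(\bbP_\pi,\bbP_\eta),
\end{align*}
where (a) is \eqref{eqn:ratio} and (b) is the second inequality in \eqref{eqn:scalar}. The same bound holds with $\pi$ and $\eta$ swapped. This proves \eqref{eqn:chi}, and with it Theorem \ref{thm:main}. \qed

\section{Connections to Stein's method}
\label{sec:stein}

This section explains where the two arguments come from and is not used in the proof. For background on Stein's method, see \cite{ross2011}.

For the pair $\calN(M,1)$, $\calN(-M,1)$, the variable $L$ has law $\calN(2M^2,4M^2)$. Stein's identity for this law reads
\[
    \bbE\left[(L-2M^2)\,\psi(L)\right]=4M^2\,\bbE[\psi'(L)],
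\]
which is \eqref{eqn:stein} with equality. Lemma \ref{lemma:stein} says that one direction of this identity holds for all pairs of mixtures when $\psi$ is non-negative and non-decreasing. As usual in the method, the test function is found by solving a linear equation, here the one in \eqref{eqn:psi} with $\psi(0)=0$. Adding \eqref{eqn:half} to its counterpart on $\{p<q\}$ gives
\[
    \KL(\bbP_\pi\|\bbP_\eta)+\KL(\bbP_\eta\|\bbP_\pi)
    \leq2M^2\,\sfH^2(\bbP_\pi,\bbP_\eta)+\int\sqrt{pq}\,\Bigl(\log\frac pq\Bigr)^2 .
\]
This refinement of \eqref{eqn:KL} is an equality for the pair above, at every value of $M$.

The $\chi^2$ argument is a size-bias coupling. Indeed, $\bbE[g(\rho(X))]=\bbE[\rho(Y)\,g(\rho(Y))]$ for measurable $g\geq0$, so $\rho(X)$ has the size-biased law of $\rho(Y)$. Ghosh and Goldstein \cite{ghosh2011} and Arratia and Baxendale \cite{arratia2015} derive tail bounds when size biasing increases a variable by at most an additive constant. Inequality \eqref{eqn:ratio} is a multiplicative version of that hypothesis, and it is the only property of the mixtures needed to pass from \eqref{eqn:scalar} to the $\chi^2$ bound.

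\appendix

\section{Proof of Lemma \ref{lemma:stein}}
\label{sec:proof_lemma}

We compare $L$ with the log-likelihood ratio of the two sampled components,
\[
    S:=\log\frac{\phi(X-\Theta)}{\phi(X-\Xi)}
      =\log\frac{\phi(Z)}{\phi(Z+W)}
      =\frac12\|W\|_2^2+W^\top Z .
\]
Both $L$ and $S$ are integrable, by \eqref{eqn:two_bounds}.

\paragraph{Replacing $L$ by $S$.}
We follow the usual proof of the log-sum inequality. Given $(\Theta,\Xi)$, the vector $X$ has density $\phi(\cdot-\Theta)$, and the factor $e^{-S}$ turns this density into $\phi(\cdot-\Xi)$. By Tonelli's theorem,
\[
    \bbE\left[e^{L-S}\psi(L)\right]
    =\bbE\int\rho(x)\,\psi(\ell(x))\,\phi(x-\Xi)\,\rmd x
    =\int\rho\,\psi(\ell)\,q
    =\bbE[\psi(L)].
\]
Multiplying $L-S\leq e^{L-S}-1$ by $\psi(L)\geq0$ and taking expectations therefore gives $\bbE[L\,\psi(L)]\leq\bbE[S\,\psi(L)]$.

\paragraph{Integrating by parts.}
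If $g\in\calC^1(\bbR^d)$ is bounded and has bounded gradient, then $\bbE[Zg(Z)]=\bbE[\nabla g(Z)]$. This is Stein's identity \cite{stein1981}; it follows from $\nabla\phi(z)=-z\phi(z)$ by integrating by parts in each coordinate, with no boundary terms because $g$ is bounded. Apply it conditionally on $(\Theta,\Xi)$ to $g(z):=\psi(\ell(\Theta+z))$, which qualifies because $\psi$, $\psi'$ and $\nabla\ell$ are bounded. We obtain
\[
    \bbE[S\,\psi(L)]
    =\bbE\left[\frac12\|W\|_2^2\,\psi(L)+W^\top\nabla\ell(X)\,\psi'(L)\right]
    \leq2M^2\,\bbE[\psi(L)]+4M^2\,\bbE[\psi'(L)],
\]
where the inequality uses \eqref{eqn:two_bounds} and $\psi,\psi'\geq0$. This proves \eqref{eqn:stein}. \qed

\end{document}
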